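\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\link}{\mathrm{Link}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\hofiber}{\mathrm{hofiber}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\e}{\epsilon}

\title{Convergence of the Taylor Tower for Link Maps\\ in Codimension at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the manifold calculus Taylor tower of $\link(P_1,\ldots,P_k;N)$ converges whenever every $P_i$ has codimension at least three, and we estimate the connectivity of the map to each stage. The main step is a multiple disjunction theorem for link maps, proved by general position. For two components the map to the quadratic approximation is $(3n-2p_1-2p_2-4)$-connected, and this is sharp. In these codimensions this proves Munson's conjectures on the generalized linking number and extends the stable range of Goodwillie and Munson. We also show that the estimate Munson conjectured for three components has to be corrected.

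\medskip\noindent\emph{Keywords:} link maps, manifold calculus, multiple disjunction, linking number.
\end{abstract}

\section{Introduction}\label{intro}

Fix a smooth $n$-manifold $N$ without boundary and closed smooth manifolds $P_1,\ldots,P_k$, and write $p_i=\dim P_i$.

\begin{defn}
A \emph{link map} is a map $P_1\amalg\cdots\amalg P_k\to N$ under which different $P_i$ have disjoint images. We write $\link(P_1,\ldots,P_k;N)$ for the space of link maps.
\end{defn}

A component may cross itself, so link maps are locally simpler than embeddings. On the other hand, they have no isotopy extension theorem: restriction of link maps to a subset is not a fibration. This prevents one from copying the proof, due to Goodwillie, Klein and Weiss \cite{gk,gw}, that the Taylor tower for embeddings converges in codimension at least three.

Link maps go back to Milnor \cite{mil}. In higher dimensions their path components have been studied by, among others, Koschorke \cite{kos}, Habegger and Kaiser \cite{hak}, A.~Skopenkov \cite{ask} and M.~Skopenkov \cite{msk}. Munson \cite{mun} introduced the Taylor approximations $\T_j\link$ and constructed maps to cobordism spaces
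\begin{align*}
l_2&:\hofiber\big(\link(P_1,P_2;N)\to\T_1\link(P_1,P_2;N)\big)\to\Omega C_2(P_1,P_2;N),\\
l_3&:\hofiber\big(\link(P_1,P_2,P_3;N)\to\T_2\link(P_1,P_2,P_3;N)\big)\to\Omega C_3(P_1,P_2,P_3;N),
\end{align*}
the first of which generalizes the linking number. He conjectured that $l_2$ and the map $\link(P_1,P_2;N)\to\T_2\link(P_1,P_2;N)$ are both $(2n-\max\{2p_1+p_2,p_1+2p_2\}-3)$-connected, and made a similar conjecture for $l_3$. Goodwillie and Munson \cite{gm} proved that $l_2$ is $(2(n-p_1-p_2)-3)$-connected, a statement which has content only when $p_1+p_2\le n-2$. Klein and Williams \cite{kw3} proved a realization theorem for higher linking numbers. Whether the tower converges to the space of link maps is asked in \cite{mun10,mun11}, and to our knowledge the question has remained open.

Our goal is to answer it. For a $k$-tuple $a$ of nonnegative integers with $|a|=\sum a_i\ge2$, put
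\[
\omega(a)=3-n+\sum_{i=1}^k a_i(n-2-p_i),
\]
with two exceptions. If the nonzero entries of $a$ are $2$ and $2$, we add $1$ to this number. If $a$ has only one nonzero entry, or has exactly two, one equal to $1$ and the other at least $2$, we put $\omega(a)=\infty$.

\begin{thm}\label{main}
Suppose that $p_i\le n-3$ for all $i$. For every $j\ge1$ the map
\[
\link(P_1,\ldots,P_k;N)\to\T_j\link(P_1,\ldots,P_k;N)
\]
is $\min_{|a|>j}\omega(a)$-connected. In particular it is $\big(3-n+(j+1)(n-2-\max_i p_i)\big)$-connected, and the map from $\link(P_1,\ldots,P_k;N)$ to the homotopy limit of its Taylor tower is an equivalence.
\end{thm}

\begin{thm}\label{two}
Suppose that $p_1,p_2\le n-3$.
\begin{enumerate}
\item The map $\link(P_1,P_2;N)\to\T_2\link(P_1,P_2;N)$ is $(3n-2p_1-2p_2-4)$-connected. For spheres of positive dimension in $\RR^n$ this number cannot be increased, provided it is at least $2$.
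\item The generalized linking number $l_2$ is $\min\{2n-p_1-p_2-3,\ 3n-2p_1-2p_2-4\}$-connected.
\end{enumerate}
\end{thm}

Both numbers are at least the one conjectured in \cite{mun}, and the second exceeds that of \cite{gm} by $\min\{p_1+p_2,n-1\}$. We do not treat components of codimension less than three; for these the conjectured number is at most $1$. As further applications we estimate the space of Brunnian link maps and the cubic stage, and we give a counterexample to the conjecture on $l_3$.

The new ingredient is a multiple disjunction theorem, Theorem \ref{disjunction}. Its proof uses neither surgery nor the corresponding theorem for embeddings. Given a generic homotopy, we stop each point of the domain at its own time, using the same time for any two points whose tracks meet. In codimension at least three this ties each point to only boundedly many others. We do this in each direction of a cube in turn, and show that any failure at the end would force a finite system of coincidences with too few parameters to occur. Stopping a homotopy by a cut-off function is familiar from Hatcher and Quinn \cite{hq}. Following chains of coincidences until they die out is the idea of Zeeman's sunny collapsing \cite{zee} and of Goodwillie's thesis \cite{g1}, and our bookkeeping resembles the witness trees of Moser and Tardos \cite{mt}. The passage from disjunction to convergence is that of Goodwillie and Weiss \cite{gw}.

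Section \ref{genpos} contains the general position lemmas and Section \ref{calculus} the background on manifold calculus. The disjunction theorem is proved in Section \ref{multdisj} and Theorem \ref{main} in Section \ref{convergence}. Sections \ref{quadratic} and \ref{cubic} treat the quadratic and cubic stages.

\subsection{Conventions}\label{conventions}

Equivalence means weak equivalence. A map is $c$-connected if all its homotopy fibers are $(c-1)$-connected; a $(-1)$-connected space is a nonempty one. A cube $\mathcal X$ is \emph{$c$-cartesian} if $\mathcal X(\emptyset)\to\holim_{S\ne\emptyset}\mathcal X(S)$ is $c$-connected, and \emph{cartesian} if this map is an equivalence. A map of cubes is regarded as a cube of one more dimension. We use the following facts from \cite[1.6, 1.8, 2.5]{g2}.
\begin{enumerate}
\item[(C1)] If $\mathcal Y$ is cartesian, then $\mathcal X\to\mathcal Y$ is $c$-cartesian if and only if $\mathcal X$ is. In particular, a cube is cartesian if all its squares in two given directions are.
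\item[(C2)] If $\mathcal X\to\mathcal Y$ and $\mathcal Y\to\mathcal Z$ are $c$-cartesian, so is the composite.
\item[(C3)] (Higher Blakers--Massey theorem.) Let $\mathcal X$ be indexed by the subsets of a finite set $H$. Suppose that for each nonempty $T\subset H$ the face indexed by the subsets of $T$ is $\kappa(T)$-cocartesian, where $\kappa$ is monotone. Then $\mathcal X$ is $(1-|H|+\min\sum_\alpha \kappa(T_\alpha))$-cartesian, the minimum being over partitions $\{T_\alpha\}$ of $H$.
\end{enumerate}

A \emph{colored} space is a space $X=X_1\amalg\cdots\amalg X_k$. A \emph{collision} of $f:X\to N$ is a pair $(x,y)$ of points of different colors with $f(x)=f(y)$, and $\link(X;N)$ is the space of continuous maps without collisions. Precomposition shows that $\link(-;N)$ preserves colored homotopies. For compact manifolds, smooth approximation shows that smooth link maps form an equivalent space. We write $I=[0,1]$.

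\section{General position}\label{genpos}

In this section $X$ is a finite colored simplicial complex of dimension at most $n-3$, linearly embedded in a Euclidean space. For $z\in X$, let $\dim z$ be the dimension of the open simplex containing $z$. Let $B$ be the unit ball of $\RR^m$ and put
\[
D=B\times I^{r+1}\subset\RR^{m+r+1},
\]
with points $d=(b,t_0,\ldots,t_r)$. A \emph{family} is a continuous map $\Phi:X\times D\to N$. Its collisions at $d$ are those of $\Phi(-,d)$.

Embed $N$ as a closed submanifold of a Euclidean space, with tubular retraction $\pi$, and give families the uniform topology. Nearby families are joined by applying $\pi$ to the straight line between them. The families with no collision in a given compact set of triples $(x,y,d)$ form an open set.

\subsection{Clusters}

\begin{defn}
A \emph{cluster} of $\Phi$ is a nonempty finite set $\Lambda\subset X\times D$ with a partition into \emph{blocks}, such that
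\begin{enumerate}
\item each block has at least two elements, and $\Phi$ is constant on it;
\item the equivalence relation on $\Lambda$ generated by lying in the same block and by having the same image in $X$ has a single class.
\end{enumerate}
Let $Z(\Lambda)$ be the image of $\Lambda$ in $X$. For each of the $m+r+1$ coordinates of $D$, count the distinct nonzero values it takes on $\Lambda$, and let $\gamma(\Lambda)$ be the sum of these counts. We call $\Phi$ \emph{$h$-generic} if every cluster with at most $h$ elements satisfies
\begin{equation}\label{generic}
\sum_{z\in Z(\Lambda)}(n-2-\dim z)\ \le\ n-2+\gamma(\Lambda)-|\Lambda|.
\end{equation}
\end{defn}

Each term on the left of (\ref{generic}) is at least $1$. This is how the codimension hypothesis enters.

\begin{lem}\label{dense}
For every $h$, the $h$-generic families are dense.
\end{lem}

\begin{proof}
Fix a nonempty open set of families. For some $\delta\ge h$, the polynomial maps $g$ of degree at most $\delta$ for which $\pi g$ is defined on $X\times D$ and lies in this set form a nonempty open subset $\mathcal P$ of a finite dimensional vector space.

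Number the elements of a cluster $\Lambda$. Its \emph{pattern} records the blocks, which elements have the same image in $X$, the open simplices containing these images, and, for each coordinate of $D$, which of its values are zero and which are equal. There are finitely many patterns with at most $h$ elements. The tuples of distinct points with a given pattern lie in a manifold $M$ of tuples of distinct points, of dimension $\gamma(\Lambda)+\sum_{z\in Z(\Lambda)}\dim z$. A polynomial of degree at most $\delta$ can take arbitrary values at $h$ distinct points. Hence evaluation of $\pi g$ is a submersion to $N^{|\Lambda|}$ on the open subset of $M\times\mathcal P$ where it is defined.

Let $\kappa$ be $|\Lambda|$ minus the number of blocks. Constancy on blocks defines a submanifold of codimension $n\kappa$ in this open subset. If $\dim M<n\kappa$, its image in $\mathcal P$ has measure zero. So for almost all $g$, every cluster of $\pi g$ with at most $h$ elements satisfies
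\[
\gamma(\Lambda)+\sum_{z\in Z(\Lambda)}\dim z\ \ge\ n\kappa .
\]
Condition (1) gives $2\kappa\ge|\Lambda|$. By (2), $\Lambda$ is the edge set of a connected bipartite graph whose vertices are the blocks and the points of $Z(\Lambda)$, so $\kappa\ge|Z(\Lambda)|-1$. Therefore $n\kappa\ge(n-2)(|Z(\Lambda)|-1)+|\Lambda|$, and (\ref{generic}) follows.
\end{proof}

\subsection{Cut-off functions}

Single out one coordinate $t_j$ and write the points of $D=D'\times I$ as $(w,t_j)$. Given a family $\Psi$, call $(x,w)$ and $(y,w)$ \emph{adjacent} if $x$ and $y$ have different colors and $\Psi(x,w,t)=\Psi(y,w,t')$ for some $t,t'\in I$. Let $\sim$ be the equivalence relation on $X\times D'$ generated by adjacency. The \emph{saturation} of a set is the union of the classes which meet it. Put
\[
\ell=n+m+r-2 .
\]

\begin{lem}\label{cutoff}
If $\Psi$ is $2\ell$-generic, every class of $\sim$ has at most $\ell$ elements. If $K\subset X\times D'$ is compact and $O$ is an open set containing its saturation, there is a continuous $v:X\times D'\to I$ which is constant on classes, equals $1$ on $K$, and vanishes outside $O$.
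\end{lem}

\begin{proof}
A class with more than $\ell$ elements contains $\ell+1$ elements joined into a tree by $\ell$ adjacencies. Each adjacency gives a pair of points $(x,w,t)$, $(y,w,t')$. Together these form a cluster $\Lambda$, whose blocks are generated by the pairs, with $|\Lambda|\le2\ell$ and $\gamma(\Lambda)\le m+r+|\Lambda|$. Then (\ref{generic}) gives $\ell+1\le n-2+m+r$, a contradiction.

Adjacency is a closed relation on a compact metric space, and chains of bounded length suffice to generate $\sim$. So $\sim$ is closed and the quotient is compact Hausdorff. The images of $K$ and of the complement of $O$ are disjoint closed subsets of the quotient, and Urysohn's lemma provides $v$.
\end{proof}

\section{Manifold Calculus}\label{calculus}

Let $P=P_1\amalg\cdots\amalg P_k$, let $\OO(P)$ be its poset of open sets, and let $\OO_j(P)$ consist of those diffeomorphic to a disjoint union of at most $j$ open balls. Put $\OO_\infty=\bigcup_j\OO_j$. As in \cite{mun,mv}, the components of $P$ may have different dimensions. For a contravariant functor $F$ on $\OO(P)$, Weiss \cite{we} defines $\T_jF(U)=\holim_{\OO_j(U)}F$. Thus the homotopy limit of the tower $\{\T_jF(P)\}$ is $\holim_{\OO_\infty(P)}F$.

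We take $F(U)$ to be the homotopy limit of $\link(K;N)$ over the compact subsets $K\subset U$. This functor takes colored homotopy equivalences to equivalences and increasing unions to homotopy limits, so it is good in the sense of \cite{we}. If $U$ is diffeomorphic to the interior of a compact manifold, then $F(U)\simeq\link(U;N)$. In particular this holds for $P$ and for finite unions of balls, so $\T_jF(P)=\T_j\link(P_1,\ldots,P_k;N)$.

A good functor $G$ on the open sets of a manifold $M$ is \emph{$\rho$-analytic with excess $c$} if the following holds. Let $Q\subset M$ be a compact codimension zero submanifold, and let $Q_0,\ldots,Q_r$, $r\ge1$, be disjoint pieces attached to $Q$ in $M$, with $Q_i$ made of handles of index at most $q_i<\rho$. Then the cube obtained by applying $G$ to the interiors of the manifolds $Q\cup\bigcup_{i\notin S}Q_i$ is $(c+\sum_i(\rho-q_i))$-cartesian.

\begin{thm}[\cite{gw}, Corollary 2.4]\label{gwthm}
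If $G$ is $\rho$-analytic and $\rho>\dim M$, then $G(M)\to\holim_j\T_jG(M)$ is an equivalence.
\end{thm}

We also need the description of the layers in \cite[Sections 8 and 9]{we}; see the proof of \cite[Corollary 3.2]{gw} for arbitrary basepoints.

\begin{thm}\label{layers}
Let $G$ be a good functor on $\OO(P)$. Each homotopy fiber of $\T_jG(P)\to\T_{j-1}G(P)$ is equivalent to the space of sections of a fibration over the unordered configuration space $\binom Pj$ which agree with a given section near the fat diagonal. The fiber over a configuration $S$ is a homotopy fiber of $G(U_S)\to\holim_{S'\subsetneq S}G(U_{S'})$, where $U_S$ is a union of small balls about the points of $S$.
\end{thm}

The space $\binom Pj$ is the disjoint union, over $|a|=j$, of the manifolds $\prod_i\binom{P_i}{a_i}$, of dimension $\sum a_ip_i$. So the section space is a product of factors indexed by $a$.

Munson \cite{mun} shows that $\T_1\link(P_1,P_2;N)\simeq\map(P_1,N)\times\map(P_2,N)$, and that $\T_2\link(P_1,P_2;N)$ is the homotopy pullback of
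\begin{equation}\label{t2}
\map(P_1,N)\times\map(P_2,N)\to\map(P_1\times P_2,N\times N)\leftarrow\map(P_1\times P_2,N\times N-\Delta_N).
\end{equation}

Finally we replace cubes of restriction maps by cubes of inclusions. Let $X$ be a finite colored simplicial complex and $Y$ a subcomplex. Suppose that $X-Y$ is the disjoint union of sets $E_0,\ldots,E_r$, where $r\ge1$ and each $Y\cup E_i$ is a subcomplex. For $S\subset\{0,\ldots,r\}$ put $E_S=\bigcup_{i\in S}E_i$ and
\[
\LL(S)=\{f\in\map(X,N): f|_{X-E_S}\text{ is a link map}\}.
\]

\begin{lem}\label{opencube}
The cube $S\mapsto\link(X-E_S;N)$ is $c$-cartesian if and only if $\LL$ is.
\end{lem}

\begin{proof}
The space $\LL(S)$ is the pullback of $\link(X-E_S;N)$ along the fibration $\map(X,N)\to\map(X-E_S,N)$. Since $r\ge1$, the cube $S\mapsto\map(X-E_S,N)$ is cartesian. Hence $\holim_{S\ne\emptyset}\LL(S)\to\holim_{S\neq\emptyset}\link(X-E_S;N)$ is a homotopy pullback of an equivalence. The two cubes have the same initial space.
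\end{proof}

\section{Multiple Disjunction}\label{multdisj}

\begin{thm}\label{disjunction}
Let $X$, $Y$ and $E_0,\ldots,E_r$ be as in Lemma \ref{opencube}, with $\dim X\le n-3$ and every $E_i$ contained in $X_1$. Suppose that $\dim E_i\le q_i$ and that $X_2,\ldots,X_k$ have dimension at most $p$. Then the cube $S\mapsto\link(X-E_S;N)$ is
\[
\Big(1-p+\sum_{i=0}^r(n-2-q_i)\Big)\text{-cartesian.}
\]
\end{thm}

The proof occupies this section. Fix an integer $m$ with
\begin{equation}\label{mbound}
0\le m\le 1-p+\sum_{i=0}^r(n-2-q_i),
\end{equation}
and let $B$, $D$ and $\ell$ be as in Section \ref{genpos}.

\subsection{An extension problem}

A collision has \emph{type $i$} if one of its points lies in $E_i$; we list that point first. Because all the $E_i$ have the same color, a collision has at most one type. A \emph{violation of type $i$} of a family is a triple $(x,y,d)$ such that $(x,y)$ is a collision of type $i$ at $d$, and the coordinate $t_i$ of $d$ is zero. A family is \emph{admissible} over a subset of $D$ if, over that subset, every collision has a type and there are no violations. Let
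\[
R=\{(b,t)\in D: b\in\partial B\text{ or }t_i=1\text{ for some }i\}.
\]

The homotopy limit of $\LL$ over all $S$ is equivalent to $\LL(\emptyset)$. It is the space of maps $\phi:I^{r+1}\to\map(X,N)$ with $\phi(t)\in\LL(\{i:t_i>0\})$ for all $t$. The homotopy limit over nonempty $S$ is the space of such maps defined on the union of the faces $t_i=1$. By Lemma \ref{opencube}, Theorem \ref{disjunction} therefore follows from the next statement, for all $m$ satisfying (\ref{mbound}).

\begin{prop}\label{extension}
Every admissible map $X\times R\to N$ is homotopic, through admissible maps, to the restriction of a family which is admissible over $D$.
\end{prop}

Call a family \emph{$j$-good} if all its collisions have a type, it has no violations over $R$, and it has no violations of any type other than $j$. As $Y$ and the $Y\cup E_i$ are compact, these conditions exclude collisions from finitely many compact sets. So being $j$-good is an open condition, as is admissibility over $R$. The violations of a $j$-good family form a compact set.

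Radial projection from the point $b=0$, $t=(-1,0,\ldots,0)$ retracts $D$ onto $R$ and preserves each face $t_i=0$ with $i\ge1$. Composing with it extends the given map to a $0$-good family. By Lemma \ref{dense} we may perturb this to a $0$-good, $h$-generic family $\Phi$, changing the restriction to $R$ only by an admissible homotopy. Here $h\ge2\ell$ is a number depending only on $r$ and $\ell$, to be specified in Section \ref{counting}. The family $\Phi$ is now fixed.

\subsection{Moving the violations}

For each $\e>0$ we construct families $\Psi_0,\ldots,\Psi_r$, continuous maps $\theta_j:X\times D\to D$, and, for $j\ge1$, functions $v_j$, with the following properties.
\begin{enumerate}
\item $\Psi_j$ is $j$-good and $2\ell$-generic.
\item $|\Psi_j(x,d)-\Phi(x,\theta_j(x,d))|<\e$ for all $(x,d)$.
\item If $(x,y)$ is a collision of $\Psi_j$ at $d$, then $|\theta_j(x,d)-\theta_j(y,d)|<\e$.
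\item If $j\ge1$ and $(x,y,(w,0))$ is a violation of $\Psi_j$, then $v_j(x,w)>0$.
\item $\theta_j(x,d)$ differs from $d$ only in the coordinates $t_1,\ldots,t_j$, and equals $d$ if $d\in R$.
\end{enumerate}
In (4), and whenever we discuss $v_j$, we write points of $D$ as $(w,t_j)$.

Start with $\Psi_0=\Phi$ and $\theta_0(x,d)=d$. Given $\Psi_{j-1}$, form its relation $\sim$ in the direction $t_j$. Let $K_j$ be the compact set of $(x,w)$ such that $(x,y,(w,t))$ is a violation of $\Psi_{j-1}$ for some $y$ and $t$. Let $R'$ be the closed set of $w$ with $b\in\partial B$ or with $t_i=1$ for some $i\ne j$. There are no violations over $R$, and $w$ is constant on classes, so the saturation of $K_j$ misses $X\times R'$. Lemma \ref{cutoff} gives a function $v_j$ which is constant on classes, equals $1$ on $K_j$, vanishes on $X\times R'$, and vanishes outside the $\e$-neighborhood of the saturation of $K_j$. Put
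\begin{gather*}
\sigma_j(x,(w,t))=\big(w,\ t+(1-t)v_j(x,w)\big),\\
\Psi'_j(x,d)=\Psi_{j-1}(x,\sigma_j(x,d)),\qquad \theta_j(x,d)=\theta_{j-1}(x,\sigma_j(x,d)).
\end{gather*}
Then $\sigma_j(x,d)=d$ for $d\in R$. So (5) holds, and $\Psi_j'$ satisfies (2) and has no violations over $R$.

Suppose that $(x,y)$ is a collision of $\Psi'_j$ at $d=(w,t)$. Then $(x,w)$ and $(y,w)$ are adjacent, so $v_j(x,w)=v_j(y,w)$. Hence $(x,y)$ is a collision of $\Psi_{j-1}$ at the single point $d'=\sigma_j(x,d)=\sigma_j(y,d)$. It therefore has a type, and (3) holds for $\Psi_j'$.

Suppose moreover that $(x,y,d)$ is a violation of type $i$. If $i\ne j$, then $(x,y,d')$ is a violation of $\Psi_{j-1}$ of type $i$. Thus $(x,w)\in K_j$, so $v_j(x,w)=1$ and $d'\in R$, which is impossible. Hence $i=j$ and $t=0$. Since $\Psi_{j-1}$ has no violations of type $j$, we have $d'\neq d$, that is, $v_j(x,w)>0$.

So $\Psi'_j$ is $j$-good and satisfies (2)--(4). With $\theta_j$ and $v_j$ fixed, these conditions are open: given $j$-goodness, each of (3) and (4) excludes collisions from a compact set. By Lemma \ref{dense} we can take for $\Psi_j$ a $2\ell$-generic family which satisfies them too.

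If $\Psi_r$ has no violations, it is admissible over $D$, and by (2) and (5) it is $\e$-close to $\Phi$ over $R$. For small $\e$ this proves Proposition \ref{extension}. It remains to exclude the possibility that $\Psi_r$ has a violation for every $\e$ in some sequence tending to $0$.

\subsection{Passing to the limit}

We have no control over the genericity of the $\Psi_j$ as $\e\to0$, so we describe their limiting behavior in terms of $\Phi$ alone. A \emph{time} is a point $s=(s_1,\ldots,s_r)\in I^r$. We write $s_{>j}=(s_{j+1},\ldots,s_r)$ and $s_{\ge j}=s_{>j-1}$, and we abbreviate the point $(b,0,s_1,\ldots,s_r)$ of $D$ to $(b,s)$.

Define sets $G_0,V_0,A_1,G_1,V_1,\ldots,A_r,G_r,V_r$ recursively, as follows.
\begin{itemize}
\item $G_j$ is the set of $(x,b,s)$ such that $(x,b,s_{>i})\in A_i$ whenever $1\le i\le j$ and $s_i\ne0$. For $j=0$ there is no condition.
\item $V_j$ is the set of $(x,y,b,s)$ such that $(x,y)$ is a collision of $\Phi$ of type $j$ at $(b,s)$, both $(x,b,s)$ and $(y,b,s)$ lie in $G_j$, and, if $j\ge1$, $(x,b,s_{>j})\in A_j$.
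\item $A_j$ is the set of $(x,b,u)$, with $u\in I^{r-j}$, for which there is a chain $x=x_0,\ldots,x_a$, with $0\le a<\ell$, having two properties. First, for $1\le i\le a$ the points $x_{i-1}$ and $x_i$ have different colors, and there are times $s',s''$ with $s'_{>j}=s''_{>j}=u$ such that
\[
\Phi(x_{i-1},b,s')=\Phi(x_i,b,s''),\qquad (x_{i-1},b,s'),\ (x_i,b,s'')\in G_{j-1}.
\]
Second, $(x_a,y,b,s)\in V_{j-1}$ for some $y$ and some time $s$ with $s_{>j}=u$.
\end{itemize}

In the next lemma $\e_\nu\to0$, and in the $\nu$th term of each sequence $\Psi_j$, $\theta_j$ and $v_j$ are those constructed for $\e_\nu$. We pass to subsequences as needed, so that all sequences in $X$ and $D$ converge, and we denote limits by dropping $\nu$.

\begin{lem}\label{limit}
The following hold for $0\le j\le r$, with $j\geq1$ in {\rm(c)}.
\begin{enumerate}
\item[\rm(a)] If the coordinates $t_0,\ldots,t_j$ of $d_\nu$ tend to $0$, and $\theta_j(x_\nu,d_\nu)\to(b,s)$, then $(x,b,s)\in G_j$.
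\item[\rm(b)] If $(x_\nu,y_\nu,d_\nu)$ are violations of $\Psi_j$, then the coordinates $t_0,\ldots,t_j$ of $d_\nu$ tend to $0$, and $\theta_j(x_\nu,d_\nu)\to(b,s)$ with $(x,y,b,s)\in V_j$.
\item[\rm(c)] If $v_j(x_\nu,w_\nu)>0$ for all $\nu$, then the limit $w$ has $t_0=\cdots=t_{j-1}=0$, and its other coordinates satisfy $(x,b,t_{>j})\in A_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $j$, proving (c), (a) and (b) in that order. For $j=0$, (a) is empty.

(c) Moving $(x_\nu,w_\nu)$ by at most $\e_\nu$, we may assume that it lies in the saturation of $K_j$. By Lemma \ref{cutoff} it is joined by fewer than $\ell$ adjacencies to a point of $K_j$. We may assume that the number $a$ of adjacencies is independent of $\nu$. The last point of the chain belongs to a violation of $\Psi_{j-1}$ at some $(w_\nu,t_\nu)$. By (b) for $j-1$, the coordinates $t_0,\ldots,t_{j-1}$ of $w_\nu$ tend to $0$ and we obtain an element $(x_a,y,b,s)$ of $V_{j-1}$. By (5), $s_{>j}=t_{>j}$.

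Each adjacency is an equation $\Psi_{j-1}(x'_\nu,d'_\nu)=\Psi_{j-1}(x''_\nu,d''_\nu)$, with $d'_\nu$ and $d''_\nu$ lying over $w_\nu$. Let $(b,s')$ and $(b,s'')$ be the limits of $\theta_{j-1}(x'_\nu,d'_\nu)$ and $\theta_{j-1}(x''_\nu,d''_\nu)$. By (2), $\Phi(x',b,s')=\Phi(x'',b,s'')$. By (5), $s'_{>j}=s''_{>j}=t_{>j}$. By (a) for $j-1$, both points lie in $G_{j-1}$. This is the chain required in the definition of $A_j$.

(a) Apply (a) for $j-1$ to $(x_\nu,\sigma_j(x_\nu,d_\nu))$. This gives $(x,b,s)\in G_{j-1}$. The coordinate $s_j$ is the limit of $t_j+(1-t_j)v_j$, and $t_j\to0$. If $s_j\ne0$, then $v_j(x_\nu,w_\nu)>0$ for large $\nu$, and (c) gives $(x,b,s_{>j})\in A_j$.

(b) The violations have type $j$, so $t_j=0$. If $j\ge1$, then (4) and (c) show that $t_0,\ldots,t_{j-1}$ tend to $0$ and that $(x,b,s_{>j})\in A_j$. By (3), $\theta_j(x_\nu,d_\nu)$ and $\theta_j(y_\nu,d_\nu)$ have the same limit $(b,s)$. By (2), $(x,y)$ is a collision of $\Phi$ at $(b,s)$. We have $x\in Y\cup E_j$ and $y\in Y$, and every collision of $\Phi$ has a type, so $x\in E_j$. Finally (a) puts both points in $G_j$.
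\end{proof}

By part (b), Proposition \ref{extension} will follow once we know that $V_r$ is empty.

\subsection{Counting parameters}\label{counting}

\begin{lem}
The set $V_r$ is empty.
\end{lem}

\begin{proof}
Suppose that it has an element. All that follows takes place over the point $b\in B$ belonging to this element, and we omit $b$ from the notation. An \emph{event} is a pair $(x,s)\in X\times I^r$. A \emph{coincidence} is a pair of events of different colors with the same image under $\Phi$.

\emph{Step 1: a cluster.} We unwind the definitions, making a choice wherever they assert that something exists. This attaches a finite set of coincidences, its \emph{witness}, to each membership that we meet.
\begin{itemize}
\item The witness of $(x,s)\in G_j$ is the union of the witnesses of $(x,s_{>i})\in A_i$, over $i\le j$ with $s_i\ne0$.
\item The witness of $(x,y,s)\in V_j$ consists of the coincidence $\{(x,s),(y,s)\}$, the witnesses of $(x,s)\in G_j$ and $(y,s)\in G_j$, and, if $j\ge1$, the witness of $(x,s_{>j})\in A_j$. We call the event $(x,s)$ \emph{marked}. It has $x\in E_j$.
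\item The witness of $(x,u)\in A_j$ consists of the coincidences in its chain, the witnesses of the membership of their events in $G_{j-1}$, and the witness of $(x_a,y,s)\in V_{j-1}$. Every time $s'$ occurring in it has $s'_{>j}=u$.
\end{itemize}
Let $\Lambda$ be the set of events in the witness of our element of $V_r$. Its size is bounded in terms of $r$ and $\ell$; we take $h\geq2\ell$ to be such a bound. By induction, each nonempty witness above involves the point $x$ and is connected through coincidences and shared points of $X$. So $\Lambda$ is a cluster, with blocks generated by the coincidences. It contains a marked event over each of $E_0,\ldots,E_r$, and an event whose color is not $1$. Some events may be met several times in the unwinding, and the rest of the proof allows for this.

Let $T$ be the set of times of events in $\Lambda$. For $s\in T$ and $1\le i\le r+1$, call $s_{\ge i}$ a \emph{tail of index $i$}; the tail of index $r+1$ is empty. A tail $s_{\ge i}$ with $i\le r$ and $s_i\ne0$ is a \emph{node}. A node of index $i$ is \emph{marked} if it is a tail of the time of a marked event over $E_{i-1}$. A tail of index $i$ is \emph{grounded} if it is a tail of some $s^*\in T$ all of whose nodes of index less than $i$ are marked. We then say that $s^*$ grounds it.

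\emph{Step 2: every tail is grounded.} We prove the following by induction, in the order in which the sets were defined. For each membership in $A_j$, $G_j$ or $V_j$ met in Step 1, the tails of index at most $j+1$ of all times in its witness are grounded. For $(x,s)\in G_j$ we assert the same of $s$ itself. The case of $V_r$ is what we want.

Consider $(x,s)\in G_j$ and a tail $s_{\ge i}$ with $i\le j+1$. If $s_1=\cdots=s_{i-1}=0$, then $s$ grounds it. Otherwise let $g<i$ be the largest index with $s_g\ne0$. The statement for $(x,s_{>g})\in A_g$ provides a time $s^*$ which grounds $s_{>g}$. This time has no nodes of index strictly between $g$ and $i$, so it grounds $s_{\ge i}$. Any other time in the witness comes from some membership $(x,s_{>g})\in A_g$. Its tails of index at most $g+1$ are grounded by induction, and its remaining tails are tails of $s$.

The statement for $V_j$ follows directly from those for $G_j$ and $A_j$.

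For $(x,u)\in A_j$, the statements for $G_{j-1}$ and $V_{j-1}$ cover all tails of index at most $j$. The only tail of index $j+1$ is $u$. Consider the element $(x_a,y,s)\in V_{j-1}$ at the end of the chain, and let $s^*$ ground $s_{\ge j}$. If $s_{\ge j}$ is a node, then it is marked, because $(x_a,s)$ is a marked event over $E_{j-1}$. So $s^*$ grounds $u$ as well.

\emph{Step 3: there are at most $|\Lambda|-2$ nodes.} Let $\mu$ be the number of marked events. A marked event over $E_{i-1}$ accounts for at most one marked node, namely its tail of index $i$, and the marked events over $E_r$ account for none. So there are at most $\mu-1$ marked nodes.

By Step 2, each unmarked node is the unmarked node of least index of some time in $T$. A time which grounds the empty tail has no unmarked nodes. So there are at most $|T|-1$ unmarked nodes.

Every marked event $(x,s)$ has a partner $(y,s)\in\Lambda$ with the same time, and this partner is not marked since $y\notin X_1$. Thus every element of $T$ is the time of an unmarked event, and $|T|\le|\Lambda|-\mu$. Adding, the number of nodes is at most $|\Lambda|-2$.

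\emph{Step 4: the contradiction.} On $\Lambda$ the coordinate $t_0$ vanishes and $b$ is constant. The number of nonzero values of $t_i$, for $i\ge1$, is at most the number of nodes of index $i$. Hence $\gamma(\Lambda)\le m+|\Lambda|-2$. The set $Z(\Lambda)$ contains a point of each $E_i$ and a point outside $X_1$. So (\ref{generic}) gives
\[
\sum_{i=0}^r(n-2-q_i)+(n-2-p)\ \le\ n-4+m,
\]
contrary to (\ref{mbound}).
\end{proof}

This completes the proofs of Proposition \ref{extension} and Theorem \ref{disjunction}.

\section{Convergence}\label{convergence}

From now on $p_i\le n-3$ for all $i$. We first prove that the tower converges, and then obtain the estimates from its layers.

\begin{prop}\label{converges}
The map $F(P)\to\holim_j\T_jF(P)$ is an equivalence.
\end{prop}

\begin{proof}
Regard $F$ as a functor of $k$ variables $U_i\in\OO(P_i)$. Fix all the variables but one, taking each fixed $U_i$ to be $P_i$ or a finite union of balls. We claim that the resulting functor of the remaining variable is $(n-2)$-analytic with excess $4-n$.

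Replace the fixed variables by homotopy equivalent finite complexes of dimension at most $n-3$. In the definition of analyticity, triangulate $Q$, and replace the handles of $Q_i$ by cells of dimension at most $q_i$ attached along piecewise linear maps. After a triangulation, this replaces the cube in question by an equivalent one to which Theorem \ref{disjunction} applies, with $p=n-3$. This proves the claim.

Applying Theorem \ref{gwthm} to one variable after another gives
\[
F(P)\simeq\holim_{U_1\in\OO_\infty(P_1)}\cdots\holim_{U_k\in\OO_\infty(P_k)}F(U_1,\ldots,U_k).
\]
Since $\OO_\infty(P)=\prod_i\OO_\infty(P_i)$, the right side is $\holim_{\OO_\infty(P)}F$.
\end{proof}

\subsection{Link maps of finite sets}

For a graph $\Gamma$ with finite vertex set $V$, let $C(\Gamma)\subset N^V$ be the set of maps which take the two ends of each edge to different points. Subgraphs will always have the full vertex set $V$. Let $H$ be a set of edges and $U$ a set of vertices which meet no edge of $H$. Define a cube $\mathcal K(\Gamma;H,U)$, indexed by the subsets of $H\amalg U$, as follows. Its value at $H'\amalg U'$ is $C(\Gamma')$, where $\Gamma'$ is obtained by deleting the edges of $H'$ and all edges which meet $U'$.

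\begin{prop}\label{graphs}
Suppose that $|V|\ge2$ and $n\geq3$. The cube $\mathcal K(\Gamma;\emptyset,V)$ is $(3-n+|V|(n-2))$-cartesian. It is cartesian if $\Gamma$ has no edges or is a tree with at least two edges. It is $(3n-4)$-cartesian if $\Gamma$ is a cycle of length four.
\end{prop}

\begin{proof}
We first show that $\mathcal K(\Gamma;\emptyset,V)$ is $c$-cartesian provided that $\mathcal K(\Gamma';H,\emptyset)$ is, whenever $H\subset\Gamma'\subset\Gamma$ and $H$ is a spanning tree.

Under this assumption, consider $\mathcal K(\Gamma';H,U)$, where $\Gamma'\subset\Gamma$ and $H$ is a nonempty set of edges of $\Gamma'$ forming a tree on $V-U$. We claim that it is $c$-cartesian, by induction on $|U|$ plus the number of edges of $\Gamma'$. The case $U=\emptyset$ is the assumption. Suppose that an edge $e$ joins $u\in U$ to $V-U$. In the direction $u$ we may delete first $e$ and then the other edges at $u$. This writes the cube as the composite of $\mathcal K(\Gamma';H\cup e,U-u)$ and $\mathcal K(\Gamma'-e;H,U)$, and (C2) applies. If $U\ne\emptyset$ and there is no such edge, each space in the cube is a product of a factor depending only on $H'$ and a factor depending only on $U'$. The cube is then cartesian by (C1). This proves the claim.

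Now choose a vertex $z$. In the direction $z$, the cube $\mathcal K(\Gamma;\emptyset,V)$ is a composite of maps of cubes, each of which deletes a single edge $e=zu$ from a subgraph $\Gamma'$. Such a map is the identity on the face where the edges at $u$ have been deleted. On the opposite face it is $\mathcal K(\Gamma';\{e\},V-\{z,u\})$. The reduction follows from (C1) and (C2). It also settles the case in which $\Gamma$ has no edges.

Let $H\subset\Gamma'$ be a spanning tree. Its edges define mutually transverse closed submanifolds of codimension $n$ in $C(\Gamma'-H)$, and $\mathcal K(\Gamma';H,\emptyset)$ is the cube of complements of their unions. For $T\subset H$, the homotopy colimit of the punctured $T$-face is the complement, in the last space of that face, of a submanifold of codimension $n|T|$. So the face is $(n|T|-1)$-cocartesian. By (C3) the cube is $(1+|H|(n-2))$-cartesian. Since $|H|=|V|-1$, this is the first assertion.

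Suppose that $\Gamma'=H$ has at least two edges, and let $e$ be an edge which ends in a leaf. Both $N\times N$ and $N\times N-\Delta_N$ are bundles over $N$. Consequently every map of the cube in the direction $e$ is a homotopy pullback of $N\times N-\Delta_N\to N\times N$, by evaluation at the ends of $e$. So the cube is cartesian. This proves the assertion about trees.

Finally let $\Gamma$ be a cycle of length four. The only remaining case is $\Gamma'=\Gamma$. The cube $\mathcal K(\Gamma;H,\emptyset)$ is a face of the cube $\mathcal K(\Gamma;\Gamma,\emptyset)$ indexed by all four edges, and the opposite face $\mathcal K(H;H,\emptyset)$ is cartesian. For the four-dimensional cube we may take $\kappa(T)=n|T|-1$ when $|T|\le3$. When $|T|=4$ we may take $\kappa(T)=3n-1$, since the four diagonals meet in codimension $3n$. By (C3) it is $c$-cartesian for $c=-3+\min\{4n-4,3n-1\}=3n-4$, and (C1) finishes the proof.
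\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a configuration with $a_i$ points in $P_i$, where $|a|\geq2$. Let $\Gamma$ be the graph on $S$ which joins all pairs of points of different colors. By Lemma \ref{opencube}, the cube of link maps of subsets of $S$ is as highly cartesian as $\mathcal K(\Gamma;\emptyset,S)$. The exceptions in the definition of $\omega$ are the cases in which $\Gamma$ is a cycle of length four, has no edges, or is a star with at least two edges. So Proposition \ref{graphs} shows in every case that the cube is $(\omega(a)+\sum a_ip_i)$-cartesian.

The factor indexed by $a$ in Theorem \ref{layers} is a space of sections over a manifold of dimension $\sum a_ip_i$, so it is $(\omega(a)-1)$-connected. Hence $\T_jF(P)\to\T_{j-1}F(P)$ is $\min_{|a|=j}\omega(a)$-connected for $j\ge2$. These numbers tend to infinity with $j$, and Proposition \ref{converges} gives the theorem.
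\end{proof}

\subsection{Brunnian link maps}

Let $k\ge2$ and fix a link map as basepoint. Following \cite{kw3}, let $\Br(P)$ be the total homotopy fiber of the $k$-cube obtained from $\link(P;N)$ by forgetting components. For $x\in P_1\times\cdots\times P_k$, regarded as a colored set, $\Br(x)$ is the total homotopy fiber of a cube of configuration spaces of $N$.

\begin{prop}\label{brunnian}
The space $\Br(P)$ has a $\big(1-\max_ip_i+\sum_i(n-2-p_i)\big)$-connected map to the space of sections of a fibration over $P_1\times\cdots\times P_k$ with fibers $\Br(x)$.
\end{prop}

\begin{proof}
The same definition gives a good functor $\Br$ on $\OO(P)$. Its tower converges at $P$ by Proposition \ref{converges}, since homotopy limits commute. It is contractible on open sets which miss a component, so the factors in Theorem \ref{layers} with some $a_i=0$ are contractible. Hence $\T_k\Br(P)$ is the stated space of sections.

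If all $a_i\ge1$, a functor which ignores one color takes the cube of subsets of $S$ to a cartesian cube. So the cube for $\Br$ is as highly cartesian as the cube for $F$. Therefore the connectivity of $\Br(P)\to\T_k\Br(P)$ is at least the minimum of $\omega(a)$ over those $a$ with $|a|>k$ and all $a_i\ge1$. This is at least the stated number.
\end{proof}

For $N=\RR^n$, Klein and Williams \cite[Conjecture G]{kw3} conjecture the smaller estimate $1+\sum_i(n-2p_i-2)$ for a map to a space of stable maps. Proposition \ref{brunnian} is an unstable counterpart; we do not compare their map with ours.

\section{The Linking Number and the Quadratic Stage}\label{quadratic}

\subsection{Connectivity}

Let $k=2$. If $|a|>2$, then $\omega(a)$ is finite only when $a_1,a_2\ge2$. Its least value is then
\[
\omega(2,2)=3n-2p_1-2p_2-4,
\]
because $n-2-p_i\ge1$. So Theorem \ref{main} gives the estimate in Theorem \ref{two}(1). We also see that $\T_3\link\to\T_2\link$ is an equivalence.

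For part (2) we use the homotopy theoretic form of $l_2$, due to Klein and Williams \cite{kw1} and used in \cite[Section 2]{gm}. It is a composite of three maps. The first is
\[
\hofiber(\link\to\T_1\link)\to\hofiber(\T_2\link\to\T_1\link),
\]
which is $(3n-2p_1-2p_2-4)$-connected by what we have just shown. By (\ref{t2}), its target is the space of sections of a fibration over $P_1\times P_2$ whose fibers are homotopy fibers of $N\times N-\Delta_N\to N\times N$. These are $(n-2)$-connected. The second map is induced by fiberwise stabilization. This is $(2n-3)$-connected on fibers by the Freudenthal theorem, and so $(2n-p_1-p_2-3)$-connected on sections. The third map is the Poincar\'e duality equivalence with $\Omega C_2(P_1,P_2;N)$. This proves Theorem \ref{two}(2).

\subsection{Comparison with the classical cases}

When $N=\RR^n$, the pullback (\ref{t2}) is equivalent to $\map(P_1\times P_2,S^{n-1})$. Thus the Gauss map
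\[
\link(P_1,P_2;\RR^n)\to\map(P_1\times P_2,S^{n-1})
\]
is $(3n-2p_1-2p_2-4)$-connected. On path components it is bijective for $2p_1+2p_2\le3n-5$ and surjective for $2p_1+2p_2\le3n-4$. These are the ranges found for spheres by Habegger and Kaiser \cite{hak}; see also \cite{msk}. Theorem \ref{two} extends them to all homotopy groups and arbitrary manifolds.

\subsection{Sharpness}

We allow extra components here, for use in Section \ref{cubic}.

\begin{prop}\label{sharp}
Let $N=\RR^n$, let $P_1$ and $P_2$ be spheres of positive dimension, and put $c=3n-2p_1-2p_2-4$. Suppose that $c\ge2$ and that $\omega(a)\ge c$ whenever $|a|\ge5$. Then, for any link map as basepoint,
\[
\pi_c\,\hofiber\big(\link(P;\RR^n)\to\T_3\link(P;\RR^n)\big)\ne0 .
\]
\end{prop}

\begin{proof}
By Theorem \ref{main}, the map from this homotopy fiber to $\hofiber(\T_4\link\to\T_3\link)$ is $c$-connected, and so is onto on $\pi_c$. It suffices to show that the factor of the target indexed by $a=(2,2,0,\ldots,0)$ has nonzero $\pi_c$.

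Let $S=S_1\amalg S_2$ have two points of each color, so that its graph $\Gamma$ is a cycle of length four. Taking differences gives maps
\[
\link(S';\RR^n)\to\map(S'_1\times S'_2,\RR^n-0),\qquad S'\subset S .
\]
These are equivalences for $S'\ne S$, since the differences along a forest are independent linear functions. Their targets form a cartesian cube. So the fiber in Theorem \ref{layers} is the homotopy fiber of $\delta:C(\Gamma)\to(\RR^n-0)^4$.

Differences also map $\mathcal K(\Gamma;\Gamma,\emptyset)$ to the product of four copies of the inclusion $\RR^n-0\to\RR^n$, regarded as a cube. This map is $\delta$ on the initial spaces and an equivalence on all others. The total cofibers of the two cubes are $S^{3n}$ and $S^{4n}$. So the fourfold suspension of the cofiber of $\delta$ is the cofiber of a map $S^{3n}\to S^{4n}$. The first nonzero relative homology group of $\delta$ is therefore $\ZZ$, in degree $3n-3$. Both spaces are simply connected, so $\hofiber(\delta)$ is $(3n-5)$-connected with $\pi_{3n-4}\cong\ZZ$.

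The base $\binom{P_1}2\times\binom{P_2}2$ is a connected manifold of dimension $2p_1+2p_2$. By obstruction theory, $\pi_c$ of the space of sections is its top compactly supported cohomology group, with coefficients in a local system with fiber $\ZZ$. This group is $\ZZ$ or $\ZZ/2$.
\end{proof}

For $k=2$ the hypothesis on $\omega$ always holds, and $\T_3\link\simeq\T_2\link$. So $\link\to\T_2\link$ is not $(c+1)$-connected. This completes the proof of Theorem \ref{two}.

\section{The Cubic Stage}\label{cubic}

Let $k=3$ and order the components so that $p_1\ge p_2\ge p_3$. In the arXiv version of \cite{mun} it is conjectured that $l_3$ is $(3n-2p_1-p_2-p_3-5)$-connected. The only $a$ with $|a|=3$ and $\omega(a)<\infty$ is $(1,1,1)$, so the cubic layer
\[
L_3=\hofiber(\T_3\link\to\T_2\link)
\]
is a space of sections over $P_1\times P_2\times P_3$. It is $(2n-p_1-p_2-p_3-4)$-connected.

\begin{thm}\label{three}
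If $p_1\le n-3$, the map $\hofiber(\link\to\T_2\link)\to L_3$ is
\[
\min\{3n-2p_1-p_2-p_3-5,\ 3n-2p_1-2p_2-4\}\text{-connected.}
\]
\end{thm}

\begin{proof}
Its homotopy fibers are homotopy fibers of $\link\to\T_3\link$. Among the $a$ with $|a|\ge4$, the function $\omega$ is smallest at $(2,1,1)$ or at $(2,2,0)$. Apply Theorem \ref{main}.
\end{proof}

When $p_2\le p_3+1$, this is the conjectured number, for the map to $L_3$. In general the second term cannot be dropped.

\subsection{Example: two $6$-spheres and a circle in $\RR^{10}$}

Take $P_1=P_2=S^6$, $P_3=S^1$ and $N=\RR^{10}$. The conjecture predicts that $l_3$ is $6$-connected.

Here $3n-2p_1-2p_2-4=2$, and $\omega(a)\ge3$ for $|a|\ge5$. By Proposition \ref{sharp}, $\pi_2\,\hofiber(\link\to\T_3\link)\ne0$. Since $L_3$ is $3$-connected, this group is isomorphic to $\pi_2\,\hofiber(\link\to\T_2\link)$. On the other hand, $\pi_i\,\Omega C_3(P_1,P_2,P_3;N)$ is a cobordism group of manifolds of dimension $i+p_1+p_2+p_3-2n+3$. For $i=2$ this dimension is $-2$, and the group vanishes. So $l_3$ is not injective on $\pi_2$, and is not even $3$-connected. The classes it misses are detected by configurations of two points on each $6$-sphere.

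\end{document}
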